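\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ques}[prop]{Question}
\newtheorem{nota}[prop]{Notation}

\newcommand{\gm}{\mathcal G}
\newcommand{\gr}{\mathcal R}
\newcommand{\grc}{{\mathcal{R}\mathit{c}}}
\newcommand{\gs}{\sigma}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\N}{\nabla}
\newcommand{\bN}{\overline{\nabla}}
\newcommand{\dt}{\partial_t}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\ha}{{\hat a}}
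\newcommand{\hb}{{\hat b}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Id}{Id}

\allowdisplaybreaks

\begin{document}

\title{Generalized Ricci flow on arbitrary Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove short-time existence and uniqueness for generalized Ricci flow on every Courant algebroid over a compact manifold, with no assumption on the rank of the anchor. This extends a theorem of Streets, Strickland-Constable and Valach for transitive algebroids. We also show that the existence time is locally bounded below in the $C^0$ topology. For strictly positive data we deduce that the generalized Ricci tensor blows up at a finite singular time, at a rate controlled by the rank of the algebroid alone.
\end{abstract}

\maketitle

\section{Introduction}

Courant algebroids give a common setting for the Ricci flow and its couplings to a closed three-form and to a Yang--Mills field. A \emph{generalized pseudometric} on a Courant algebroid $E\to M$ is a symmetric involution $\gm$ of $E$, or equivalently an orthogonal splitting $E=V_+\oplus V_-$. Together with a positive half-density $\gs$ it determines a Ricci tensor $\grc$ and a scalar curvature $\gr$, and the \emph{generalized Ricci flow} is the system
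\begin{equation}\label{f:GRF}
\dt\gm=-2\grc_{\gm,\gs},\qquad \dt\gs=-\tfrac12\gr_{\gm,\gs}\,\gs .
\end{equation}
The equation originates in work of \v Severa--Valach \cite{SV1,SV2} and Garcia-Fernandez \cite{GF}. It makes sense on every Courant algebroid, and this flexibility underlies its compatibility with T-duality (see also \cite{DMS}).

The existence theory has been more restricted. Exact algebroids are treated in \cite{Streets,GFS}. The most general result we know is due to Streets, Strickland-Constable and Valach \cite[Theorem 1.1]{SSV}, who prove short-time existence and uniqueness over a compact base when $V_+$ is positive definite and the anchor $\rho\colon V_+\to TM$ is an isomorphism. This forces $E$ to be transitive. It excludes, for instance, the double $A\oplus A^*$ of any intransitive Lie algebroid \cite{LWX}, and the algebroids defined by intransitive actions of quadratic Lie algebras \cite{LM}. Existence on a general Courant algebroid was left open, in a different gauge, in \cite[\S4]{SV1}. The extension of the theory to regular and to arbitrary algebroids is \cite[Question 10.5]{SSV}.

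In this paper we remove the hypothesis on the anchor. Call $\gm$ \emph{strictly positive} if $\IP{\gm\cdot,\cdot}$ is positive definite. More generally, call $\gm$ \emph{elliptic} if for some $c>0$ and some Euclidean norm on $E$,
\begin{equation}\label{f:elliptic}
\IP{\gm\zeta,\zeta}\ge c|\zeta|^2\qquad\text{for all }\zeta\in\im(\rho^T\colon T^*M\to E).
\end{equation}
Every Courant algebroid carries strictly positive, hence elliptic, pseudometrics. The metrics of \cite[Theorem 1.1]{SSV} are elliptic, and so are those proposed for regular algebroids in \cite[Question 10.5]{SSV} (cf.\ Lemma \ref{l:examples}). Our main result is the following.

\begin{thm}\label{t:main}
Let $E\to M$ be any Courant algebroid over a compact manifold, $\gm_0$ an elliptic pseudometric, and $\gs_0$ a positive half-density. Then \eqref{f:GRF} has a smooth solution through elliptic pseudometrics with initial data $(\gm_0,\gs_0)$, defined on a maximal interval $[0,T)$ with $T>0$. Every smooth solution with these initial data agrees with it wherever both are defined.
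\end{thm}

When $E$ is not transitive, the equation only differentiates along the leaves of the singular foliation $\rho(E)$, so gauge fixing does not make it strictly parabolic. Nor can one apply \cite{SSV} leaf by leaf: the leaves may be noncompact and of varying dimension, and the solution must be smooth across them. We use DeTurck's method \cite{DeTurck} with the gauge of \cite{SSV}, and show that the resulting system has scalar principal part and that all of its derivatives, including those of lower order, factor through the anchor. This structure gives energy estimates for derivatives in all directions, and we solve the system by elliptic regularization, as in the linear theory of \cite{KN}. For uniqueness we adapt Kotschwar's energy method \cite{Kotschwar}, which avoids solving an equation for Courant automorphisms.

Our second result addresses \cite[Question 10.3]{SSV}, which asks what control is needed to continue a solution. In the exact case a bound on the Riemannian curvature tensor suffices \cite{Streets,GFS}. In general, the generalized Riemann tensor depends on a choice of Levi-Civita connection. It turns out that neither this tensor nor the half-density needs to be controlled.

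\begin{thm}\label{t:C0}
The maximal time $T$ in Theorem \ref{t:main} does not depend on $\gs_0$. Every continuous elliptic pseudometric has a $C^0$ neighborhood on whose smooth members $T$ is bounded below by a positive constant. In particular, if $T<\infty$, there are no times $t_j\to T$ and Courant automorphisms $\Phi_j$ such that $\Phi_j^*\gm_{t_j}$ converges uniformly to an elliptic pseudometric.
\end{thm}

The proof follows Simon's estimates for Ricci--DeTurck flow of continuous metrics \cite{Simon}, which build on those of Shi \cite{Shi}. These rely only on the weak maximum principle, which survives the degeneracy. Our version is scale invariant and loses no derivatives, so it can be iterated. This yields a quantitative statement.

\begin{thm}\label{t:rate}
For each $N$ there exists $\eta=\eta(N)>0$ with the following property. If in Theorem \ref{t:main} the algebroid has rank $N$, $\gm_0$ is strictly positive, and $T<\infty$, then there is a constant $C$ such that
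\[
\int_0^t\sup_M|\grc|_{\gm_s}\,ds\ \ge\ \eta\log\frac1{T-t}-C\qquad\text{for all }t\in[0,T).
\]
In particular $\limsup_{t\to T}\,(T-t)\sup_M|\grc|_{\gm_t}\ge\eta$.
\end{thm}

\noindent The shrinking round sphere shows that the logarithmic rate is optimal. For Ricci flow, blowup of the Ricci tensor is due to \v Se\v sum \cite{Sesum}, with refinements of the above kind by Wang \cite{Wang}, He \cite{He}, and Kotschwar--Munteanu--Wang \cite{KMW}. To our knowledge Theorems \ref{t:C0} and \ref{t:rate} are new already for transitive algebroids. Their proofs use no noncollapsing estimate.

Finally, the monotonicity results of \cite{SSV} carry over. Let $\lambda(\gm)$ be the infimum of $\int_M\gr_{\gm,\gs}\gs^2$ over positive half-densities with $\int_M\gs^2=1$.

\begin{cor}\label{c:mono}
In Theorem \ref{t:main}, every Courant automorphism preserving $(\gm_0,\gs_0)$ preserves $(\gm_t,\gs_t)$. If $\gm_0$ is strictly positive, then $\inf_M\gr_{\gm_t,\gs_t}$ and $\lambda(\gm_t)$ are nondecreasing.
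\end{cor}

\section{Courant algebroids and their curvature}\label{s:background}

In this section we fix notation and state the facts we need from \cite{SSV}, whose conventions we follow. Throughout, $M$ is compact, connected and without boundary, and $N=\operatorname{rank}E$. Objects are smooth unless stated otherwise.

\subsection{Elliptic pseudometrics}

A Courant algebroid is a vector bundle $E\to M$ with a nondegenerate symmetric pairing, an anchor $\rho\colon E\to TM$, and a bracket on sections, such that
\begin{gather*}
[u,[v,z]]=[[u,v],z]+[v,[u,z]],\qquad [u,\phi v]=\phi[u,v]+(\rho(u)\phi)v,\\
\rho(u)\IP{v,z}=\IP{[u,v],z}+\IP{v,[u,z]},\qquad [u,v]+[v,u]=\DD\IP{u,v},
\end{gather*}
where $\DD=\rho^T d$. It follows that $\rho[u,v]=[\rho u,\rho v]$ and $\rho\rho^T=0$. Indices are raised and lowered with the pairing.

The generalized Lie derivative $\LL_u$ acts by $[u,\cdot]$ on sections, and by the Lie derivative along $\rho(u)$ on functions and half-densities. It is induced by a linear vector field on $E$ which is an infinitesimal Courant automorphism \cite[Proposition 2.7]{SSV}. As $M$ is compact, a time-dependent section $u_t$ therefore generates Courant automorphisms $\Phi_t$, defined as long as $u_t$ is, with $\Phi_0=\Id$ and $\dt\Phi_t^*=\Phi_t^*\LL_{u_t}$.

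A strictly positive pseudometric $h$ defines Euclidean norms $|\cdot|_h$ on the tensor powers of $E$. There are frames orthonormal for both $\IP{h\cdot,\cdot}$ and the pairing. Hence moving indices preserves these norms, and contractions are bounded in terms of $N$ alone. Strictly positive pseudometrics exist because $O(p,q)$ retracts onto $O(p)\times O(q)$. We fix one, $\bar h$, and use its norms when no other is indicated. Condition \eqref{f:elliptic} makes sense for continuous $\gm$. It is independent of the norm, invariant under Courant automorphisms, and open in the $C^0$ topology.

\begin{lemma}\label{l:examples}
Suppose $\rho$ has constant rank and the pairing is positive definite on $V_+$. Then $\gm$ is elliptic if and only if $\rho(V_+)=\rho(E)$.
\end{lemma}

\begin{proof}
Any $\zeta=\rho^T\xi$ is null, so $\IP{\gm\zeta,\zeta}=2\IP{\zeta_+,\zeta_+}$, where $\zeta_+$ is the $V_+$ component. This is nonnegative, and vanishes exactly when $\xi$ annihilates $\rho(V_+)$. On the other hand, $\zeta=0$ exactly when $\xi$ annihilates $\rho(E)$. Since $\im\rho^T$ is a subbundle, the claim follows by compactness.
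\end{proof}

The signatures of $V_\pm$ are constant along a path of pseudometrics. Thus a path of elliptic pseudometrics preserves strict positivity, and by Lemma \ref{l:examples} it preserves the class of metrics in \cite[Theorem 1.1]{SSV}. That theorem is therefore a special case of Theorem \ref{t:main}.

\subsection{Ricci and scalar curvature}

Set $\divg_\gs u=\gs^{-2}\LL_u\gs^2$ and $\Delta_{\gm,\gs}\phi=\divg_\gs(\gm\DD\phi)$. A local frame $\{e_\alpha\}=\{e_a,e_\ha\}$ is \emph{admissible} if $e_a\in V_+$, $e_\ha\in V_-$, and the functions $\IP{e_\alpha,e_\beta}$ are constant. For such a frame write
\[
X_\alpha=\rho(e_\alpha),\qquad c_{\alpha\beta\gamma}=\IP{[e_\alpha,e_\beta],e_\gamma},\qquad d_\alpha=\divg_\gs e_\alpha .
\]
The following identities hold for any pseudometric on any Courant algebroid. By \cite[Proposition 4.5, Lemma 4.11]{SSV}, $\grc$ is the symmetric tensor with $\grc_{ab}=\grc_{\ha\hb}=0$ and
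\begin{equation}\label{f:Rc}
\grc_{a\ha}=\gm^{\gamma\delta}(X_\gamma+d_\gamma)c_{\ha a\delta}-X_\ha d_a-X_ad_\ha-2c_{b\ha}{}^{\hb}c_{\hb a}{}^{b},
\end{equation}
and the scalar curvature is
\begin{equation}\label{f:R}
\gr=-\gm^{\alpha\beta}(2X_\alpha d_\beta+d_\alpha d_\beta)+\tfrac14\gm^{\alpha\delta}c_{\alpha\beta\gamma}c_\delta{}^{\beta\gamma}-\tfrac1{12}\gm^{\alpha\delta}\gm^{\beta\epsilon}\gm^{\gamma\zeta}c_{\alpha\beta\gamma}c_{\delta\epsilon\zeta}.
\end{equation}
Both are natural under Courant automorphisms. If $\gs'=e^{\phi/2}\gs$, then $\divg_{\gs'}=\divg_\gs+\IP{\DD\phi,\cdot}$, and \cite[Propositions 4.7, 4.13]{SSV} give
\begin{equation}\label{f:change}
\grc_{\gm,\gs'}=\grc_{\gm,\gs}-\tfrac12\LL_{\gm\DD\phi}\gm,\qquad
\gr_{\gm,\gs'}=\gr_{\gm,\gs}-\IP{\gm\DD\phi,\DD\phi}-2\Delta_{\gm,\gs}\phi .
\end{equation}
For a Levi-Civita connection $D$ with divergence $\divg_\gs$ one has the Bianchi identity $\gm^{\alpha\beta}D_\alpha\grc_{\beta\gamma}=\frac12D_\gamma\gr$, and also $(\LL_{\gm u}\gm)_{a\ha}=2(D_au_\ha+D_\ha u_a)$ for $u\in\Gamma(E)$ \cite[Propositions 6.8, 3.23]{SSV}. Since $\gm$ and $\grc$ anticommute, these combine to give
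\begin{equation}\label{f:Bianchi}
\divg_\gs(\grc\,u)+\tfrac12\rho(\gm u)\gr=\tfrac14\grc^{\alpha\beta}(\LL_{\gm u}\gm)_{\alpha\beta}.
\end{equation}

\begin{rmk}
In \cite{SSV} it is assumed that $\operatorname{rank}V_\pm\neq1$. We do not need this if \eqref{f:Rc} and \eqref{f:R} are taken as definitions. Indeed, the product of $E$ with the abelian quadratic Lie algebra $\mathbb R^{2,2}$ satisfies the assumption, and the added frame vectors contribute nothing to $X$, $c$ or $d$. The statements above for the product then restrict to $E$.
\end{rmk}

\subsection{A background connection}

Fix a Riemannian metric on $M$, with volume density $\bar\gs^2$. Fix also an ordinary connection $\bN$ on $E$ preserving the pairing and $\bar h$, and couple it to the Levi-Civita connection of $M$. We distinguish the full derivative $\bN S$ of a tensor $S$ from its \emph{anchored derivative} $\N S$, defined by
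\[
\N_uS=\bN_{\rho(u)}S,\qquad u\in E.
\]
The first slot of $\N S$ takes values in $\im\rho^T$, and on functions $\N=\DD$. There are tensors $\Theta\in\Gamma(\wedge^3E)$ and $w\in\Gamma(E)$ such that
\begin{equation}\label{f:torsion}
[u,v]=\N_uv-\N_vu+\IP{\N u,v}-\Theta(u,v),\qquad \divg_{\bar\gs}u=\N_\alpha u^\alpha+\IP{w,u}
\end{equation}
(cf.\ \cite[Proposition 1]{SV1}). As $\int_M(\divg_{\bar\gs}u)\bar\gs^2=0$, anchored derivatives can be integrated by parts at the cost of a zeroth order term.

Let $F_{\alpha\beta}$ be the curvature of $(E,\bN)$ evaluated on $\rho(e_\alpha),\rho(e_\beta)$, so that $F\in\Gamma(E^{\otimes4})$. From \eqref{f:torsion} and $\rho\rho^T=0$ we obtain
\begin{equation}\label{f:commute}
\N_\alpha\N_\beta S-\N_\beta\N_\alpha S=F_{\alpha\beta}\cdot S-\Theta_{\alpha\beta}{}^\gamma\N_\gamma S,\qquad S\in\Gamma(E^{\otimes k}).
\end{equation}

\section{Parabolic systems along the anchor}\label{s:parabolic}

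In this section we develop the analysis which replaces standard parabolic theory. Let $\mathcal V\to M$ be a Euclidean vector bundle with a metric connection, again denoted $\bN$, and let $\mathcal O\subset\mathcal V$ be open. Consider the system
\begin{equation}\label{f:system}
\dt u=a^{\alpha\beta}(t,u)\N_\alpha\N_\beta u+b(t,u,\N u).
\end{equation}
Here $a$ and $b$ are smooth fiber-preserving maps, defined for $t\in[0,t_*]$, $u\in\mathcal O$ and all values of $\N u$, and $a$ takes values in $\operatorname{Sym}^2E$. We assume that for each compact $K\subset\mathcal O$ there is $c>0$ with
\begin{equation}\label{f:a}
a^{\alpha\beta}(t,u)\zeta_\alpha\zeta_\beta\ge c|\zeta|^2\qquad\text{for }u\in K,\ \zeta\in\im\rho^T .
\end{equation}
This has two consequences. First, $a^{\alpha\beta}(\N_\alpha S,\N_\beta S)\ge c|\N S|^2$ for every tensor $S$. Second, at a spatial maximum of a function $\phi$ one has $a^{\alpha\beta}\N_\alpha\N_\beta\phi=(\rho a\rho^T)^{ij}\partial_i\partial_j\phi\le0$, so the weak maximum principle holds.

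We write $\|\cdot\|_s$ for the usual $H^s$ norm, which involves derivatives in all directions, and $\overline\Delta$ for the connection Laplacian of $\bN$.

\begin{lemma}\label{l:energy}
Let $\epsilon\in[0,1]$, and let $u$ be a solution of
\begin{equation}\label{f:viscous}
\dt u=\epsilon\overline\Delta u+a^{\alpha\beta}(t,u)\N_\alpha\N_\beta u+b(t,u,\N u)
\end{equation}
with values in a compact set $K\subset\mathcal O$ and with $|\bN u|+|\N^2u|\le A$. Then for each integer $s\ge1$,
\[
\tfrac{d}{dt}\|u\|_s^2\le C(1+\|u\|_s^2),
\]
where $C$ depends on $s,K,A$ and the system, but not on $\epsilon$. If the system is linear, meaning that $\mathcal O=\mathcal V$, $a$ is independent of $u$, and $b$ is affine in $(u,\N u)$, then $C$ is independent of $K$ and $A$.
\end{lemma}

\begin{proof}
The Moser inequalities \cite[Chapter 13, \S3]{Taylor} give
\[
\|a\|_s\le C(1+\|u\|_s),\qquad \|b\|_s\le C(1+\|u\|_s+\|\N u\|_s),
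\]
and, for $k\le s$ and any tensor $z$,
\[
\|\bN^k(az)-a\bN^kz\|_0\le C\big(\|a\|_{C^1}\|z\|_{s-1}+\|a\|_s\|z\|_{C^0}\big).
\]
We take $z=\N^2u$, for which $\|z\|_{C^0}\le A$ and $\|z\|_{s-1}\le C\|\N u\|_s$. Note also that $\|a\|_{C^1}\le C$. The commutators $[\bN^k,\N]$ and $[\bN^k,\overline\Delta]$ are linear differential operators of order at most $k$. Hence for $0\le k\le s$,
\[
\dt\bN^ku=\epsilon\overline\Delta\,\bN^ku+a^{\alpha\beta}\N_\alpha(\bN^k\N u)_\beta+r_k,\qquad \|r_k\|_0\le C(1+\|u\|_s+\|\N u\|_s),
\]
and moreover
\begin{equation}\label{f:swap}
\|\bN^k\N u-\N\bN^ku\|_0\le C\|u\|_s .
\end{equation}
Pair the equation with $\bN^ku$ and integrate by parts. The term containing $\epsilon$ is nonpositive, and \eqref{f:a} and \eqref{f:swap} yield
\[
\tfrac12\tfrac d{dt}\|\bN^ku\|_0^2\le-c\|\N\bN^ku\|_0^2+C\|u\|_s(1+\|u\|_s+\|\N u\|_s).
\]
By \eqref{f:swap} again, $\sum_{k\le s}\|\N\bN^ku\|_0^2\ge\frac12\|\N u\|_s^2-C\|u\|_s^2$. Summing over $k$ and absorbing $\|\N u\|_s$ proves the estimate. In the linear case the Leibniz rule replaces the Moser inequalities, and no bound on $u$ is used.
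\end{proof}

\begin{prop}\label{p:parabolic}
Let $u_0$ be a section of $\mathcal V$ with values in $\mathcal O$.
\begin{enumerate}
\item For a short time, \eqref{f:system} has a unique smooth solution with initial value $u_0$.
\item If the system is linear, the solution exists on $[0,t_*]$.
\item Suppose a solution on $[0,t_1)$, $t_1\le t_*$, stays in a compact subset of $\mathcal O$, and $|\N u|+|\N^2u|$ is bounded. Then it extends smoothly to $[0,t_1]$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\epsilon>0$ the system \eqref{f:viscous} is strictly parabolic with scalar principal symbol, so it has a short-time solution $u_\epsilon$ with initial value $u_0$ \cite[Chapter 15, \S7]{Taylor}. This solution continues as long as it stays in a compact subset of $\mathcal O$ with all Sobolev norms bounded.

Fix a compact neighborhood $K\subset\mathcal O$ of the image of $u_0$, and an integer $s_0>2+\frac12\dim M$. As long as $u_\epsilon$ has values in $K$ and $\|u_\epsilon\|_{s_0}\le\|u_0\|_{s_0}+1$, it is bounded in $C^2$. During this time $|\dt u_\epsilon|$ is bounded and Lemma \ref{l:energy} applies for every $s$, uniformly in $\epsilon$. By continuity, the two conditions therefore persist on an interval $[0,t_0]$ independent of $\epsilon$, on which all Sobolev norms are uniformly bounded. The equation bounds the time derivatives as well. A subsequence thus converges smoothly, as $\epsilon\to0$, to a solution of \eqref{f:system}. In the linear case the uniform bounds hold on $[0,t_*]$, which gives (2).

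The difference $v$ of two solutions satisfies $|\dt v-a^{\alpha\beta}\N_\alpha\N_\beta v|\le C(|v|+|\N v|)$ on compact time intervals, with $a$ evaluated on either solution. Integration by parts gives $\frac d{dt}\|v\|_0^2\le C\|v\|_0^2$, which completes (1).

For (3) we must first bound the full gradient $z=\bN u$. Since $[\bN,\N]$ has order one, $|\bN\N u|\le C(1+|z|+|\N z|)$. The same bound then holds for
\[
\bN\N^2u-\N^2z=[\bN,\N]\N u+\N\big([\bN,\N]u\big).
\]
Differentiating \eqref{f:system} and using the bounds on $\N u$ and $\N^2u$, we find
\[
|\dt z-a^{\alpha\beta}\N_\alpha\N_\beta z|\le C(1+|z|+|\N z|).
\]
Therefore
\[
(\dt-a^{\alpha\beta}\N_\alpha\N_\beta)|z|^2\le-2c|\N z|^2+C|z|(1+|z|+|\N z|)\le C(1+|z|^2),
\]
and $z$ is bounded by the maximum principle. Lemma \ref{l:energy} with $\epsilon=0$ now bounds all derivatives of $u$ on $[0,t_1)$, and the claim follows.
\end{proof}

\section{Short-time existence and uniqueness}\label{s:existence}

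In this section we prove Theorem \ref{t:main}. Write $\gs=e^{f/2}\bar\gs$ and $U=(\gm,f)$, and call such a $U$ a \emph{pair}. In these variables \eqref{f:GRF} reads $\dt U=P(U)$, and a section $u$ acts infinitesimally on $(\gm,\gs)$ by $\LL_uU$, where
\[
P(U):=(-2\grc,-\gr),\qquad \LL_uU:=(\LL_u\gm,\divg_\gs u).
\]

\subsection{The gauge-fixed flow}

\begin{lemma}\label{l:gauge}
Suppose $\dt U=P(U)+\LL_{u_t}U$, and let $\Phi_t$ be generated by $-u_t$. Then $\Phi_t^*(\gm_t,\gs_t)$ solves \eqref{f:GRF}, on the same interval and with the same initial data.
\end{lemma}

\begin{proof}
This follows from $\dt(\Phi_t^*S_t)=\Phi_t^*(\dt S_t-\LL_{u_t}S_t)$ and the naturality of $\grc$ and $\gr$.
\end{proof}

Define
\[
y_\alpha=\N^\beta\gm_{\beta\alpha},\qquad \BB=-y-\gm(\N f+w),\qquad L=\gm^{\alpha\beta}\N_\alpha\N_\beta .
\]
The section $\BB$ is the Bianchi operator of \cite[\S8.1]{SSV} for the background connection $\N$. The \emph{gauge-fixed flow} is
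\begin{equation}\label{f:DeTurck}
\dt U=P(U)+\LL_\BB U .
\end{equation}
To apply \S\ref{s:parabolic} it is not enough to know the symbol of this system. We also need the form of its lower order terms.

\begin{nota}
Put $Y=(\Theta,w)$ and $Z=(\N U,Y)$. We write $S_1*\dots*S_k$ for a universal linear combination of contractions of $S_1\otimes\dots\otimes S_k$ with copies of $\gm$ and of the pairing, and $1*S$ when there is a single factor. If a factor is a tuple, any of its entries may occur. We write $\equiv$ for equality modulo terms $Z*Z+1*\N Y+1*F$.
\end{nota}

By \eqref{f:torsion}, for any section $u$ we have $\LL_uU=1*\N u+Z*u$. More precisely, the $ab$ and $\ha\hb$ components of the symmetric tensor $\LL_u\gm$ vanish, and
\begin{equation}\label{f:Lie}
(\LL_u\gm)_{a\ha}=2(\N_\ha u_a-\N_au_\ha)+Z*u,\qquad \divg_\gs u=\N_\alpha u^\alpha+Z*u .
\end{equation}

\begin{prop}\label{p:structure}
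For every pair $U$ one has
\[
P(U)+\LL_\BB U=LU+Q,\qquad Q=Z*Z+1*\N Y+1*F .
\]
\end{prop}

\begin{proof}
By \eqref{f:commute}, and by differentiating $\gm^2=\Id$ twice,
\begin{equation}\label{f:pure}
\N_\gamma\N_\delta U\equiv\N_\delta\N_\gamma U,\qquad \N_\delta\N_\gamma\gm_{ab}\equiv0,\qquad\N_\delta\N_\gamma\gm_{\ha\hb}\equiv0 .
\end{equation}
Fix $x\in M$. We first construct a convenient admissible frame. Extend $\gm(x)$, and a basis of $E_x$ adapted to it, by radial parallel transport. This gives a local pseudometric $\gm'$ and a frame $e'_\alpha$ admissible for $\gm'$. At $x$ their first derivatives vanish, and $\N_\delta\N_\gamma$ acts on them as $\frac12F_{\delta\gamma}$. Near $x$, define $J=(\gm\gm')^{1/2}$ by the power series about $\Id$. Transposition and conjugation by $\gm'$ both send $\gm\gm'$ to its inverse, so $J^T=J^{-1}=\gm'J\gm'$. Thus $J$ is orthogonal and $J\gm'J^{-1}=J^2\gm'=\gm$. It follows that $e_\alpha=Je'_\alpha$ is admissible for $\gm$.

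At $x$ we have $\N J=\frac12(\N\gm)\gm$ and $\N^2J\equiv\frac12(\N^2\gm)\gm$. The functions $\Gamma_{\gamma\alpha\beta}=\IP{\N_{e_\gamma}e_\alpha,e_\beta}$ are skew in $\alpha,\beta$, and at $x$ they satisfy $\Gamma=1*\N\gm$ and
\[
X_\delta\Gamma_{\gamma a\hb}\equiv\tfrac12\N_\delta\N_\gamma\gm_{a\hb},\qquad X_\delta\Gamma_{\gamma ab}\equiv0,\qquad X_\delta\Gamma_{\gamma\ha\hb}\equiv0 .
\]
By \eqref{f:torsion},
\[
c_{\alpha\beta\gamma}=\Gamma_{\alpha\beta\gamma}+\Gamma_{\beta\gamma\alpha}+\Gamma_{\gamma\alpha\beta}-\Theta_{\alpha\beta\gamma},\qquad d_\alpha=\Gamma_{\gamma\alpha}{}^\gamma+w_\alpha+\N_\alpha f .
\]
Hence at $x$ both $c$ and $d$ have the form $1*Z$, and
\begin{align*}
X_\delta c_{\ha ab}&\equiv\tfrac12(\N_\delta\N_a\gm_{b\ha}-\N_\delta\N_b\gm_{a\ha}),& X_\delta d_a&\equiv\N_\delta\N_af+\tfrac12\N_\delta y_a,\\
X_\delta c_{\ha a\hb}&\equiv\tfrac12(\N_\delta\N_\ha\gm_{a\hb}-\N_\delta\N_\hb\gm_{a\ha}),& X_\delta d_\ha&\equiv\N_\delta\N_\ha f-\tfrac12\N_\delta y_\ha .
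\end{align*}
We substitute these into \eqref{f:Rc} and \eqref{f:R}. Using \eqref{f:pure} and $L=\N^b\N_b-\N^\hb\N_\hb$, we get
\begin{align*}
\grc_{a\ha}&\equiv X^bc_{\ha ab}-X^\hb c_{\ha a\hb}-X_\ha d_a-X_ad_\ha\\
&\equiv-\tfrac12(L\gm)_{a\ha}+\N_ay_\ha-\N_\ha y_a-2\N_a\N_\ha f,\\
\gr&\equiv-2X^ad_a+2X^\ha d_\ha\equiv-2Lf-\N^\alpha y_\alpha .
\end{align*}
On the other hand, \eqref{f:Lie} gives
\[
(\LL_\BB\gm)_{a\ha}\equiv2\N_ay_\ha-2\N_\ha y_a-4\N_a\N_\ha f,\qquad \divg_\gs\BB\equiv-Lf-\N^\alpha y_\alpha .
\]
Therefore $(-2\grc+\LL_\BB\gm)_{a\ha}\equiv(L\gm)_{a\ha}$ and $-\gr+\divg_\gs\BB\equiv Lf$. The $ab$ and $\ha\hb$ components of $-2\grc+\LL_\BB\gm$ vanish, and those of $L\gm$ are $\equiv0$ by \eqref{f:pure}. Finally, restricting an index to $V_\pm$ is contraction with $\frac12(\Id\pm\gm)$, so all the discarded terms have the stated universal form.
\end{proof}

\subsection{Existence}

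\begin{prop}\label{p:existence}
Given a pair $U_0$ with $\gm_0$ elliptic, the gauge-fixed flow has a unique short-time solution through elliptic pseudometrics with initial value $U_0$. Consequently \eqref{f:GRF} has a short-time elliptic solution with the same initial value.
\end{prop}

\begin{proof}
We remove the constraint $\gm^2=\Id$ by passing to a chart. Pseudometrics are the sections of a fiber bundle whose vertical tangent space at $\gm$ consists of the symmetric endomorphisms anticommuting with $\gm$. Note that $-2\grc+\LL_\BB\gm$ lies in this space. Let $\mathcal W$ be the bundle of skew endomorphisms anticommuting with $\gm_0$, with any metric connection. The map $\Psi(\xi)=e^\xi\gm_0$ is a fiberwise diffeomorphism from a neighborhood of the zero section of $\mathcal W$ onto a neighborhood of $\gm_0$. We shrink this neighborhood so that \eqref{f:elliptic} holds uniformly on it.

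For $\gm=\Psi(\xi)$, with $d\Psi$ the fiber derivative, we have $\dt\gm=d\Psi(\dt\xi)$, while $L\gm-d\Psi(L\xi)$ is a smooth function of $(\xi,\N\xi)$. Both sides of the equation for $\gm$ in \eqref{f:DeTurck} lie in the image of $d\Psi$. Applying a smooth left inverse of $d\Psi$ thus gives an equivalent equation. By Proposition \ref{p:structure}, the resulting system for $(\xi,f)$ has the form \eqref{f:system} with $a=\Psi(\xi)$. Now apply Proposition \ref{p:parabolic}(1) and Lemma \ref{l:gauge}.
\end{proof}

An elliptic solution of either flow on a closed interval $[0,t_1]$ can be continued by restarting at $t_1$. The two pieces join smoothly, since the equation determines all time derivatives at $t_1$.

\subsection{Uniqueness}

The Bianchi identity implies that the velocity of a solution satisfies a system of the type \eqref{f:system}, without any gauge fixing.

\begin{lemma}\label{l:velocity}
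If $U$ solves $\dt U=P(U)$, then $\dot U=\dt U$ satisfies
\[
\dt\dot U=L\dot U+Z*\N\dot U+\N Z*\dot U+Z*Z*\dot U+F*\dot U .
\]
\end{lemma}

\begin{proof}
Write $\dot U=(\chi,\nu)=(-2\grc,-\gr)$. Applying \eqref{f:Bianchi} to sections $u$ with $\N u=0$ at a given point, we find
\[
\N^\beta\chi_{\beta\alpha}+(\gm\N\nu)_\alpha=Z*\dot U .
\]
By the definition of $\BB$, this says that $\dt\BB=Z*\dot U$. Proposition \ref{p:structure} and \eqref{f:Lie} give
\[
\dot U=LU+Q+1*\N\BB+Z*\BB .
\]
Differentiate this in $t$. Since $\BB=1*Z$, $\dt Z=(\N\dot U,0)$, and $\dt\N\BB=\N(Z*\dot U)$, every term other than $L\dot U$ has one of the stated forms.
\end{proof}

\begin{prop}\label{p:uniqueness}
Let $U$ and $U'$ be solutions of \eqref{f:GRF} on $[0,t_1]$ with the same initial value, and suppose $\gm_t$ is elliptic for all $t$. Then $U=U'$.
\end{prop}

\begin{proof}
Set $u=U-U'$ and $v=\dt u$, and let $L$ be the operator defined by $\gm$. The right side in Lemma \ref{l:velocity} is polynomial in $U$, $\dot U$ and their first two anchored derivatives. Subtracting the two equations therefore gives
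\[
\dt v=Lv+A_0u+A_1\N u+A_2\N^2u+B_0v+B_1\N v,
\]
where the $A_i,B_i$ are smooth bundle maps on $M\times[0,t_1]$ depending on the two solutions. Let $\mathcal E=\|u\|_0^2+\|\N u\|_0^2+\|v\|_0^2$. We have $\dt\N u=\N v$. Integrating by parts once in the terms $(Lv,v)$ and $(A_2\N^2u,v)$, we obtain
\[
\tfrac d{dt}\mathcal E\le-2c\|\N v\|_0^2+C\mathcal E^{1/2}\|\N v\|_0+C\mathcal E\le C'\mathcal E .
\]
Since $\mathcal E(0)=0$, it follows that $\mathcal E$ vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Elliptic solutions exist by Proposition \ref{p:existence}. By Proposition \ref{p:uniqueness} they fit together into a maximal one, with which every other solution agrees.
\end{proof}

\section{The maximal existence time}\label{s:maximal}

In this section we prove Theorems \ref{t:C0} and \ref{t:rate}. We first show that the half-density may be changed at will, and then establish a smoothing estimate for the gauge-fixed flow. Note that $T$ is invariant under Courant automorphisms, and that the flow started at $(\gm_t,\gs_t)$ has maximal time $T-t$.

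\subsection{Changing the half-density}

In the transitive case the half-density can be gauged away using the induced Riemannian metric \cite[Remark 7.4]{SSV}. The following substitute holds in general.

\begin{lemma}\label{l:density}
The maximal solutions with initial data $(\gm_0,\gs_0)$ and $(\gm_0,\gs_0')$ have the same existence time. At each time their pseudometrics differ by a Courant automorphism.
\end{lemma}

\begin{proof}
Let $(\gm_t,\gs_t)$, $t\in[0,T)$, be the first solution, and write $\gs'_0=e^{\phi_0/2}\gs_0$. By Proposition \ref{p:parabolic}, the linear equation $\dt\phi=\Delta_{\gm,\gs}\phi$ has a solution on $[0,T)$ with initial value $\phi_0$. Put $\gs'=e^{\phi/2}\gs$ and $u=-\gm\DD\phi$. By \eqref{f:change},
\begin{align*}
-2\grc_{\gm,\gs'}+\LL_u\gm&=-2\grc_{\gm,\gs}=\dt\gm,\\
-\gr_{\gm,\gs'}+\divg_{\gs'}u&=-\gr_{\gm,\gs}+\Delta_{\gm,\gs}\phi=\dt(f+\phi).
\end{align*}
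By Lemma \ref{l:gauge} and uniqueness, the second solution exists on $[0,T)$ and is a pullback of $(\gm_t,\gs'_t)$. Exchanging the two solutions finishes the proof.
\end{proof}

\subsection{Smoothing estimate}

We keep the background $(\N,\bar\gs)$, and hence the gauge, fixed. The reference data below are used only to measure the solution, which is why two derivatives of them suffice.

\begin{defn}\label{d:bounded}
Let $h$ be a strictly positive pseudometric, $\til U=(\til\gm,\til f)$ a pair, $\Lambda\ge1$ and $r>0$. We say $(h,\til U)$ is \emph{$(\Lambda,r)$-bounded} if, everywhere on $M$,
\begin{enumerate}
\item $|\til\gm|_h\le\Lambda$, and $\IP{\til\gm\zeta,\zeta}\ge\Lambda^{-1}|\zeta|_h^2$ for $\zeta\in\im\rho^T$;
\item $|\N^jh|_h\le r^{-j}$ and $|\N^j\til U|_h\le r^{-j}$ for $j=1,2$;
\item $|\N^jY|_h\le r^{-j-1}$ for $0\le j\le3$, and $|\N^jF|_h\le r^{-j-2}$ for $0\le j\le2$.
\end{enumerate}
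By compactness, (2) and (3) hold for any given $(h,\til U)$ once $r$ is small.
\end{defn}

\begin{prop}\label{p:smoothing}
There exist $\delta,\tau\in(0,\frac14)$ and $C_0$, depending only on $N$ and $\Lambda$, with the following property. Suppose $(h,\til U)$ is $(\Lambda,r)$-bounded and $U_0$ is a pair with $|U_0-\til U|_h\le\delta$. Then the gauge-fixed flow from $U_0$ has an elliptic solution on $[0,\tau r^2]$, and at time $\tau r^2$ it satisfies
\[
|U-\til U|_h\le2\delta,\qquad r|\N U|_h+r^2|\N^2U|_h\le C_0 .
\]
\end{prop}

\begin{proof}
Multiplying the anchor and bracket by $r$ gives another Courant algebroid. This multiplies $\N$ and $Y$ by $r$, and multiplies $F$ and the right side of \eqref{f:DeTurck} by $r^2$. We may therefore assume $r=1$. All norms are taken with $h$. Constants $C$ depend only on $N$ and $\Lambda$, and until $\delta$ is fixed they are independent of it.

Take $\delta\le1/(6\Lambda)$. Then on the set $\mathcal O=\{|U-\til U|<3\delta\}\subset\operatorname{Sym}^2E\oplus\mathbb R$, condition \eqref{f:elliptic} holds with $c=1/(2\Lambda)$. Let $t_1\in(0,1]$ be the supremum of the times $t\le1$ up to which the solution exists and satisfies $|U-\til U|\le2\delta$. We work on $[0,t_1)$, and set
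\[
\square=\dt-L,\qquad \psi=|U-\til U|^2,\qquad p_j=|\N^jU|,\qquad\kappa=1/(16\Lambda).
\]
By the maximum principle and comparison with the ODE, for any function $H$ and constants $c,C>0$,
\begin{equation}\label{f:ODE}
\square H\le-cH^2+C\ \text{ on }[t',t_1)\quad\Longrightarrow\quad H\le\frac1{c(t-t')}+\sqrt{C/c}.
\end{equation}

\emph{Step 1: evolution inequalities.} For a tensor $S$, the derivatives of $h$ contribute at most $C|S|(|S|+|\N S|)$ to $L|S|^2$, while $2\gm^{\alpha\beta}h(\N_\alpha S,\N_\beta S)\ge16\kappa|\N S|^2$. Hence
\begin{equation}\label{f:Bochner}
\square|S|^2\le2|S||\square S|-8\kappa|\N S|^2+C|S|^2,\qquad \big|\N|S|^2\big|\le C|S|(|S|+|\N S|).
\end{equation}
By \eqref{f:commute},
\[
\N LS-L\N S=Z*\N^2S+\N Y*\N S+F*\N S+\N F*S,
\]
and the last term is absent when $S$ is a function. We differentiate the equation $\square U=Q$ twice, using this formula and Definition \ref{d:bounded}, to obtain
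\begin{equation}\label{f:evolutions}
\begin{split}
|\square(U-\til U)|&\le C(1+p_1^2),\\
|\square\N U|&\le C\big((1+p_1)p_2+(1+p_1)^3\big),\\
|\square\N^2U|&\le C\big((1+p_1)p_3+p_2^2+(1+p_1)^4\big).
\end{split}
\end{equation}
Since $|\N(U-\til U)|^2\ge\frac12p_1^2-1$, for small $\delta$ it follows that
\begin{equation}\label{f:psi}
\square\psi\le-3\kappa p_1^2+C_1,\qquad \square p_1^2\le-4\kappa p_2^2+C(1+p_1^4),
\end{equation}
where $C_1=C_1(N,\Lambda)\ge1$. In particular $\psi\le\delta^2+C_1t$.

\emph{Step 2: first derivatives.} Let $H_1=(\psi+\delta)p_1^2$. Note that $\delta\le\psi+\delta\le2\delta$ and $|\N\psi|\le C\delta(1+p_1)$. By \eqref{f:Bochner} and \eqref{f:psi},
\begin{align*}
\square H_1&\le-3\kappa p_1^4+C_1p_1^2-4\kappa\delta p_2^2+C\delta(1+p_1^4)+C\delta(1+p_1)p_1(p_1+p_2)\\
&\le-3\kappa p_1^4+C_1p_1^2+C\delta(1+p_1^4).
\end{align*}
We now fix $\delta=\delta(N,\Lambda)$ so small that also $C\delta\le\kappa$ in the last line. Then $\square H_1\le-\kappa p_1^4+C\le-\kappa H_1^2+C$. By \eqref{f:ODE}, $p_1^2\le C/t$.

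\emph{Step 3: second derivatives.} Fix $t_0\in(0,t_1)$, and in this step allow constants to depend on $t_0$. On $[t_0/2,t_1)$ we have $p_1\le C$, so \eqref{f:Bochner} and \eqref{f:evolutions} give
\[
\square p_1^2\le-4\kappa p_2^2+C,\qquad \square p_2^2\le-4\kappa p_3^2+C(1+p_2^3).
\]
Let $H_2=(p_1^2+A)p_2^2$ with $A\ge1$. With constants independent of $A$,
\begin{align*}
\square H_2&\le-4\kappa p_2^4-4\kappa Ap_3^2+CA(1+p_2^3)+C(1+p_2)p_2(p_2+p_3)\\
&\le-4\kappa p_2^4+CA^{-1}p_2^4+CA(1+p_2^3).
\end{align*}
Fixing $A$ large gives $\square H_2\le-\kappa p_2^4+C\le-C^{-1}H_2^2+C$. By \eqref{f:ODE}, $p_2\le C(N,\Lambda,t_0)$ on $[t_0,t_1)$.

\emph{Step 4: conclusion.} Set $\tau=\delta^2/C_1$, and suppose $t_1\le\tau$. The equation $\dt U=LU+Q$ has the form \eqref{f:system} on $\mathcal O$. By Steps 2 and 3 and Proposition \ref{p:parabolic}(3), the solution extends smoothly to $t_1$. There it is elliptic and satisfies $\psi\le2\delta^2<4\delta^2$. Restarting the flow contradicts the definition of $t_1$. Thus $t_1>\tau$, and the estimates follow on taking $t_0=\tau$.
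\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C0}]
The first claim is Lemma \ref{l:density}. Let $\gm_*$ be a continuous elliptic pseudometric, and take $h=\bar h$. Choose $\Lambda$ so that condition (1) of Definition \ref{d:bounded} holds throughout a $C^0$ neighborhood of $\gm_*$, and let $\delta,\tau$ be given by Proposition \ref{p:smoothing}. Continuous sections of a smooth fiber bundle can be uniformly approximated by smooth ones. So this neighborhood contains a smooth pseudometric $\til\gm$ with $|\til\gm-\gm_*|\le\delta/2$. With $\til U=(\til\gm,0)$, the data $(\bar h,\til U)$ are $(\Lambda,r)$-bounded for some $r>0$.

If $\gm_0$ is smooth and $|\gm_0-\gm_*|\le\delta/2$, Proposition \ref{p:smoothing} applies to $U_0=(\gm_0,0)$. By Lemma \ref{l:gauge}, the maximal time of $\gm_0$ exceeds $\tau r^2$. The last claim follows because the maximal time of $\Phi_j^*\gm_{t_j}$ is $T-t_j$, which tends to zero.
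\end{proof}

\subsection{Blowup rate of the Ricci tensor}

\begin{proof}[Proof of Theorem \ref{t:rate}]
Say that a strictly positive pseudometric $\gm$ \emph{has scale $r$} if there are a Courant automorphism $\Phi$ and a function $\til f$ such that, with $h=\til\gm=\Phi^*\gm$, the data $(h,\til U)$ are $(\sqrt N,r)$-bounded. Condition (1) of Definition \ref{d:bounded} is automatic here, so $\gm_0$ has some scale $r_0>0$. Let $\delta,\tau,C_0$ be the constants of Proposition \ref{p:smoothing} for $\Lambda=\sqrt N$. Define $\epsilon>0$ by $\sqrt N(e^{2\epsilon}-1)=\delta$, and set
\[
I(t)=\int_0^t\sup_M|\grc|_{\gm_s}\,ds .
\]
We claim there is $\theta=\theta(N)\in(0,1)$ such that, whenever $\gm_s$ has scale $r$ and $t\in[s,T)$ satisfies $I(t)-I(s)\le\epsilon$,
\begin{equation}\label{f:step}
t+\tau r^2<T\qquad\text{and}\qquad\gm_{t+\tau r^2}\text{ has scale }\theta r .
\end{equation}
Indeed, integrating \eqref{f:GRF} gives $e^{-2\epsilon}\gm_s\le\gm_t\le e^{2\epsilon}\gm_s$ as quadratic forms, so $|\gm_t-\gm_s|_{\gm_s}\le\delta$. If $\Phi$ and $\til f$ exhibit the scale of $\gm_s$, then Proposition \ref{p:smoothing} applies to $U_0=(\Phi^*\gm_t,\til f)$. Let $U'=(\gm',f')$ be the resulting solution at time $\tau r^2$. By Lemmas \ref{l:gauge} and \ref{l:density} and uniqueness, $T-t>\tau r^2$, and $\gm'$ is a pullback of $\gm_{t+\tau r^2}$ by a Courant automorphism.

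Since $|\gm'-h|_h\le2\delta\le\frac12$, the norms defined by $\gm'$ and $h$ are uniformly equivalent. The estimates of Proposition \ref{p:smoothing}, and condition (3) for $h$, show that $(\gm',U')$ satisfies conditions (2) and (3) up to a factor depending only on $N$. Replacing $r$ by $\theta r$ absorbs this factor, which proves \eqref{f:step}.

We now construct times $0=s_0<s_1<\dots<T$ such that $\gm_{s_k}$ has scale $r_k=\theta^kr_0$ and $I(s_k)\ge k\epsilon$. Suppose $s_k$ is given. The first part of \eqref{f:step} fails for $t$ near $T$, so there is $t\in(s_k,T)$ with $I(t)-I(s_k)=\epsilon$. By \eqref{f:step}, the time $s_{k+1}=t+\tau r_k^2$ has the required properties.

As $I(s_k)\to\infty$, we have $s_k\to T$. Moreover \eqref{f:step} with $s=t=s_{k+1}$ gives $T-s_{k+1}>\tau r_{k+1}^2$. Thus for $t\in[s_k,s_{k+1}]$ we have $T-t>\tau\theta^{2k+2}r_0^2$, and hence
\[
I(t)\ge k\epsilon\ge\eta\log\frac{\tau\theta^2r_0^2}{T-t},\qquad\eta:=\frac{\epsilon}{2\log(1/\theta)} .
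\]
This is the first assertion. If $(T-t)\sup_M|\grc|_{\gm_t}\le\eta'<\eta$ near $T$, integration would contradict it, which proves the second.
\end{proof}

\section{Monotonicity}

In this section we prove Corollary \ref{c:mono}. The evolution identities we need are derived in \cite{SSV} by computations valid for arbitrary pseudometrics. The new ingredient is the solvability of the degenerate conjugate heat equation.

\begin{proof}[Proof of Corollary \ref{c:mono}]
The first claim follows from naturality and uniqueness. Assume now that $\gm_0$ is strictly positive. By \cite[Theorem 7.10]{SSV}, $\dt\gr=\Delta_{\gm,\gs}\gr+|\grc|_\gm^2$, so the weak maximum principle gives the monotonicity of $\inf_M\gr$.

Fix $t_1<t_2<T$ and a positive half-density $\gs'$ with $\int_M\gs'^2=1$. By Proposition \ref{p:parabolic}(2), applied in reversed time, the equation
\[
-\dt v=\Delta_{\gm,\gs}v-\gr v,\qquad v(t_2)=(\gs'/\gs_{t_2})^2,
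\]
has a solution on $[t_1,t_2]$. It is positive by the maximum principle. Put $\gs'_t=\sqrt v\,\gs_t$. By \cite[Lemma 9.1, Proposition 9.2]{SSV}, $\int_M\gs_t'^2=1$ and
\[
\frac d{dt}\int_M\gr_{\gm_t,\gs'_t}\,\gs_t'^2=\int_M|\grc_{\gm_t,\gs'_t}|^2_{\gm_t}\,\gs_t'^2\ge0 .
\]
Hence $\lambda(\gm_{t_1})\le\int_M\gr_{\gm_{t_2},\gs'}\,\gs'^2$, and we take the infimum over $\gs'$.
\end{proof}

\section{Remarks and further questions}

\begin{rmk}[The Riemann tensor]
The tensor $\grc$ is obtained by contraction and projection from the generalized Riemann tensor of any Levi-Civita connection with divergence $\divg_\gs$. Theorem \ref{t:rate} therefore also holds, with a different $\eta(N)$, for the Riemann tensors of any smooth family of such connections along the flow.
\end{rmk}

\begin{rmk}[Indefinite metrics]
Theorem \ref{t:rate} uses strict positivity, since $|\cdot|_\gm$ must be a norm. For a general elliptic solution with $T<\infty$, Theorem \ref{t:C0} gives an alternative: either $\int_0^T\sup_M|\grc|_{\bar h}\,dt=\infty$, or the best constant in \eqref{f:elliptic} tends to zero. Indeed, if the integral is finite then $\gm_t$ converges uniformly, and the limit cannot be elliptic.
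\end{rmk}

\begin{ques}
When $E$ is not transitive, the operator defining $\lambda$ is not elliptic on $M$, and the usual argument for the existence of a minimizer does not apply. For this reason we make no claim about the case of equality in Corollary \ref{c:mono}, which in \cite{SSV} characterizes solitons. If $\lambda$ is constant along a solution, must the solution be a soliton along some leaf?
\end{ques}

\end{document}
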